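\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb Z}
\newcommand{\hh}{\mathbb H}
\newcommand{\cat}[1]{\operatorname{CAT}(#1)}
\newcommand{\gromov}[1]{\mathcal G(#1)}
\newcommand{\hq}{\square^n_\Gamma}
\newcommand{\lk}{\operatorname{lk}}

\begin{document}
\title{Special cubulation of strict hyperbolization by doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Strict hyperbolization; Gromov's cylinder construction; special cube complexes; doubles; foldable complexes.}

\begin{abstract}
Lafont and Ruffoni showed that the strict hyperbolization of a finite simplicial complex has virtually compact special fundamental group. We give a short proof that does not use Agol's theorem, the Groves--Manning theorem, or Wise's hierarchy theorem. We observe that the output of Gromov's cylinder construction can be assembled from a single cube by doubling, passing to locally convex subcomplexes, and dividing by free involutions. These moves commute with strict hyperbolization, and they preserve virtual specialness for elementary reasons. The version for arbitrary foldable cubical complexes is deduced separately from Wise's theorem by a brief induction.
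\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Hyperbolization is one of the few general methods for building closed aspherical manifolds. Gromov's cylinder construction replaces a simplicial complex $K$ with a non-positively curved cubical complex $\gromov K$ (see \cite{G87,DJ91}). Charney and Davis then replace each cube with a hyperbolic manifold with corners, cut out of the quotient of $\hh^n$ by a suitable arithmetic lattice $\Gamma$, called a \textit{hyperbolizing lattice} (see \cite{CD95}). The result is a locally $\cat{-1}$ space
\[
\mathcal H(K)=\gromov K_\Gamma ,
\]
the \textit{strict hyperbolization} of $K$.

Following \cite{HW08}, we call a cubical complex \textit{special} when it maps by a local isometry to a Salvetti complex. We call a group \textit{virtually compact special} when one of its finite index subgroups is the fundamental group of a compact complex of this kind. The purpose of this paper is to give a simple proof of the main theorem of Lafont and Ruffoni.

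\begin{theorem}[{\cite[Theorem 1.2]{LR24}}]\label{thm:main}
Let $\Gamma\subseteq\mathrm{SO}_0(n,1)$ be any hyperbolizing lattice, and let $K$ be any compact simplicial complex of dimension $n$. Then the fundamental group $G$ of each component of $\mathcal H(K)$ is Gromov hyperbolic and virtually compact special.
\end{theorem}

For $n=1$ the space $\mathcal H(K)$ is a graph, so we assume $n\geq2$ throughout. The other properties of $G$ listed in \cite[Theorem 1.2]{LR24}, such as linearity over $\zz$ and separability of quasiconvex subgroups, are derived there from this conclusion. The cocompact action on a $\cat0$ cubical complex asserted in \cite[Theorem 1.1]{LR24} also follows, and can be taken to be proper. Indeed, a hyperbolic group has a proper cocompact action of this kind as soon as a finite index subgroup does (see \cite[Lemma 7.14]{W21}).

The proof in \cite{LR24} stratifies the universal cover of $\mathcal H(K)$ and shows that a dual cubical complex is $\cat0$. It then applies a theorem of Groves and Manning on improper actions \cite[Theorem D]{GM23}, which in turn rests on Agol's theorem \cite{AG13} and on Wise's quasiconvex hierarchy theorem \cite{W21}. Our proof needs neither the dual complex nor any of these three theorems. From the theory of cubulated groups it takes only two results, both also used in \cite{LR24}: the lattice $\Gamma$ is virtually compact special, and quasiconvex subgroups have convex cores.

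Lafont and Ruffoni also treat foldable cubical complexes that do not come from Gromov's construction (see \cite[\S5.3]{LR24}). We recover this too, without their assumption that the complex be homogeneous and without boundary.

\begin{theorem}\label{thm:general}
Let $\Gamma\subseteq\mathrm{SO}_0(n,1)$ be any hyperbolizing lattice, and let $X$ be any compact non-positively curved cubical complex with a folding $X\to\square^n$. Then the fundamental group of each component of $X_\Gamma$ is Gromov hyperbolic and virtually compact special.
\end{theorem}

The proof of this extension, given in \S\ref{sec:general}, does use Wise's theorem, though not those of Agol or Groves--Manning. It plays no role in the proof of Theorem~\ref{thm:main}.

\subsection{The main arguments}\label{subsec:main}
The \textit{double} $D(X,A)$ of a space $X$ along a closed subspace $A$ consists of two copies of $X$ glued by the identity of $A$. Consider the following three moves on a compact non-positively curved cubical complex $X$ equipped with a folding.
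\begin{itemize}
\item[(M1)] Replace $X$ with its double along a locally convex subcomplex.
\item[(M2)] Replace $X$ with a locally convex subcomplex.
\item[(M3)] Replace $X$ with its quotient by a free cubical involution that preserves the folding.
\end{itemize}
None of these complexes is required to be connected. Let us say that a compact polyhedron has \textit{special type} if the fundamental group of each component is virtually compact special.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:constructible} there is a sequence
\[
\square^n=X_0,\ X_1,\ \dots,\ X_m=\gromov K
\]
in which each term is obtained from the previous one by a move. The hyperbolized complexes $Z_i=(X_i)_\Gamma$ are compact and locally $\cat{-1}$ (see Proposition~\ref{prop:CD}), so their components have Gromov hyperbolic fundamental groups. We show by induction that each $Z_i$ has special type.

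The space $Z_0$ is the hyperbolizing cube, which has special type by Lemma~\ref{lem:cube}. Assume that $Z_i$ has special type. Strict hyperbolization commutes with the moves (see Lemma~\ref{lem:pullback}), so there are three cases. If $Z_{i+1}$ is the double of $Z_i$ along a locally convex subpolyhedron, apply Proposition~\ref{prop:double}. If $Z_{i+1}$ is a locally convex subpolyhedron of $Z_i$, apply Lemma~\ref{lem:convex}. Otherwise $Z_i$ is a two-sheeted cover of $Z_{i+1}$, and the claim holds by definition.
\end{proof}

\subsection{Relation to earlier work}
The new ingredient is Proposition~\ref{prop:constructible}, which reduces Theorem~\ref{thm:main} to a statement about doubles. That statement is not new. It is a special case of Wise's theorem, and Li recently gave a direct proof of a more general result, confirming a suggestion of Douba and Tsouvalas (see \cite[Theorems 1.2 and 1.3]{LI26}). Li's argument uses a lemma of Shepherd \cite[Corollary 4.8]{SH23}, which builds on the canonical completion of Haglund and Wise \cite[\S6]{HW08}. In \S\ref{sec:double} we follow the same route and prove everything we need from it.

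The splitting used in \S\ref{sec:general} is essentially the one described in \cite[\S3.6]{LR24}, where it is set aside because its vertex groups were not known to be cubulated. Our contribution there is an inductive hypothesis that covers those groups. For hyperbolized cones over flag complexes, Avramidi, Okun and Schreve have already reduced virtual specialness to the case of the hyperbolizing cube and its faces (see \cite[\S8]{AOS24}).

\subsection*{Structure of the paper}
In \S\ref{sec:complexes} we fix terminology and decompose Gromov's construction into moves. In \S\ref{sec:strict} we recall strict hyperbolization and deal with locally convex subspaces. Doubles are treated in \S\ref{sec:double}, which completes the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:general} is proved in \S\ref{sec:general}.

\section{Cubical complexes and Gromov's construction}\label{sec:complexes}

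After setting conventions in \S\ref{subsec:folded} and recalling the definition of $\gromov K$ in \S\ref{subsec:gromov}, we show in \S\ref{subsec:constructible} how to obtain this complex from a cube.

\subsection{Folded complexes}\label{subsec:folded}
We refer to \cite{BH99,HW08} for background. A cubical complex is obtained by gluing unit cubes along faces by isometries; two cubes may share several faces. It is \textit{non-positively curved} if its vertex links are flag simplicial complexes.

A \textit{local isometry} is a map that is locally an isometric embedding, and a subspace is \textit{locally convex} if its inclusion is a local isometry for the induced length metric. A combinatorial map between non-positively curved cubical complexes is a local isometry exactly when it embeds each vertex link as a full subcomplex.

Let $\triangle^k$ be the standard simplex and let $\square^k=[0,1]^k$. A simplicial (respectively cubical) complex is \textit{$k$-folded} if it is equipped with a combinatorial map to $\triangle^k$ (respectively $\square^k$) that is injective on every cell. This map is the \textit{folding}. A $k$-folded complex may be disconnected, and may have dimension less than $k$. The product of a $k$-folded and an $l$-folded cubical complex is $(k+l)$-folded.

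The result of a move from \S\ref{subsec:main} inherits a folding, and is again non-positively curved. For (M1), this is because the double of a flag complex along a full subcomplex is flag.

\subsection{Gromov's cylinder construction}\label{subsec:gromov}
We follow \cite[\S4c]{DJ91} and \cite[\S7]{CD95}. For each $k\geq1$ the construction provides a compact $k$-folded cubical complex $\gromov{\triangle^k}$, and a map $\gromov{\triangle^k}\to\triangle^k$ under which faces pull back to subcomplexes. For a finite $k$-folded simplicial complex $K$ one forms the fibered product
\begin{equation}\label{eq:gromovK}
\gromov K=K\times_{\triangle^k}\gromov{\triangle^k}.
\end{equation}
This is a cubical complex, $k$-folded through its projection to $\gromov{\triangle^k}$. If $K$ does not come with a folding, it is first replaced with its barycentric subdivision $\mathcal B(K)$, folded by sending the barycenter of each $i$-simplex to the $i$-th vertex.

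The complexes $\gromov{\triangle^k}$ are defined recursively, starting from $\gromov{\triangle^1}=\square^1$. For $k\geq2$ let $Y=\gromov{\mathcal B(\partial\triangle^k)}$, with folding $f:Y\to\square^{k-1}$. A reflection of $\triangle^k$ divides $\mathcal B(\partial\triangle^k)$ into two closed hemispheres, which are subcomplexes. Let $U\subseteq Y$ be the preimage of one of them. Then
\begin{equation}\label{eq:cylinder}
\gromov{\triangle^k}=\bigl(Y\times[-1,1]\bigr)\big/\bigl((u,-1)\sim(u,1)\text{ for }u\in U\bigr),
\end{equation}
where $[-1,1]$ is divided into two edges, and the folding is $(y,t)\mapsto(f(y),|t|)$. We will not need the definition of the map to $\triangle^k$, but only the following standard property.

\begin{proposition}[{\cite[\S4]{DJ91}, \cite[\S7]{CD95}}]\label{prop:gromov}
If $K$ is a finite $k$-folded simplicial complex, then $\gromov K$ is non-positively curved. The preimage in $\gromov K$ of any subcomplex of $K$ is a locally convex subcomplex.
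\end{proposition}

\subsection{Building \texorpdfstring{$\gromov K$}{G(K)} from a cube}\label{subsec:constructible}
A $k$-folded cubical complex is \textit{constructible} if, up to an isomorphism preserving the folding, it is obtained from $\square^k$ by finitely many moves.

\begin{proposition}\label{prop:constructible}
If $k\geq1$ and $K$ is a finite $k$-folded simplicial complex, then $\gromov K$ is constructible.
\end{proposition}
\begin{proof}
Since $\gromov{\triangle^1}=\square^1$, the statement follows by induction from the next two steps.

\smallskip
\textit{Step 1: if $\gromov{\triangle^k}$ is constructible, then so is $\gromov K$ for every finite $k$-folded $K$.}
For $i=0,\dots,k$, enlarge the set of vertices of $K$ that fold to the $i$-th vertex of $\triangle^k$ to a set $V_i$ whose cardinality is a power of $2$. Then $K$ is a subcomplex of the $k$-folded join $J=V_0*\dots*V_k$.

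Doubling a join of finite sets along the join of all factors but one has the effect of doubling the remaining factor. Hence $J$ is obtained from $\triangle^k$, which is a join of points, by repeatedly doubling along subcomplexes. The fibered product \eqref{eq:gromovK} takes the double along a subcomplex to the double along its preimage, and this preimage is locally convex by Proposition~\ref{prop:gromov}. So $\gromov J$ is obtained from $\gromov{\triangle^k}$ by moves (M1). By the same proposition, $\gromov K$ is obtained from $\gromov J$ by a move (M2).

\smallskip
\textit{Step 2: if $Y=\gromov{\mathcal B(\partial\triangle^k)}$ is constructible, then so is $\gromov{\triangle^k}$.}
Take a sequence of moves from $\square^{k-1}$ to $Y$ and multiply every term by $[0,1]$. This shows that $Y\times[0,1]$ is constructible. Doubling along $Y\times\{0\}$ gives $Y\times[-1,1]$, with folding $(y,t)\mapsto(f(y),|t|)$. Since $U$ is locally convex in $Y$ by Proposition~\ref{prop:gromov}, we may double once more to get the constructible complex
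\[
D=D\bigl(Y\times[-1,1],\ U\times\{-1,1\}\bigr).
\]

Let $\iota$ be the involution of $D$ that sends the point $(y,t)$ of either copy to the point $(y,-t)$ of the other copy. It is cubical and preserves the folding. A fixed point would have $t=0$ and would lie in both copies, which meet only where $|t|=1$. So $\iota$ is free. Every orbit meets the first copy, and the orbits that meet it twice are the pairs $\{(u,-1),(u,1)\}$ with $u\in U$. Comparing with \eqref{eq:cylinder}, we get $D/\iota=\gromov{\triangle^k}$, which is a move (M3).
\end{proof}

\section{Strict hyperbolization}\label{sec:strict}

In this section we check that the procedure of Charney and Davis commutes with the moves. We then show that special type passes to locally convex subspaces, and that the hyperbolizing cube has special type.

\subsection{The hyperbolized complex}
The hyperbolizing lattices constructed in \cite[\S6]{CD95} are certain torsion-free uniform arithmetic lattices of simple type in $\mathrm{SO}_0(n,1)$. Fix such a lattice $\Gamma$. The \textit{hyperbolizing cube} $\hq$ is obtained by cutting $\hh^n/\Gamma$ open along $n$ pairwise orthogonal totally geodesic hypersurfaces. It is a compact hyperbolic manifold with right-angled corners, and it comes with a map $\hq\to\square^n$ under which the faces of $\square^n$ pull back to the faces of $\hq$. For an $n$-folded cubical complex $X$, the \textit{hyperbolized complex} is
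\[
X_\Gamma=X\times_{\square^n}\hq ,
\]
with the piecewise hyperbolic metric coming from $\hq$. It is compact if $X$ is. A map $Y\to X$ that preserves the foldings induces a map $Y_\Gamma\to X_\Gamma$.

\begin{proposition}[{\cite[Proposition 7.1]{CD95}}]\label{prop:CD}
Let $X$ be a locally finite, non-positively curved, $n$-folded cubical complex. Then $X_\Gamma$ is a locally $\cat{-1}$ polyhedron. If $A\subseteq X$ is a locally convex subcomplex, then $A_\Gamma\subseteq X_\Gamma$ is a locally convex subpolyhedron.
\end{proposition}

The case $\dim X<n$ reduces to the case $\dim X=n$ by adding a disjoint $n$-cube.

\begin{lemma}\label{lem:pullback}
Let $X$ be $n$-folded, and let $X'$ be obtained from $X$ by a move \textup{(M1)}, \textup{(M2)} or \textup{(M3)}. Then $X'_\Gamma$ is respectively the double of $X_\Gamma$ along a locally convex subpolyhedron, a locally convex subpolyhedron of $X_\Gamma$, or the quotient of $X_\Gamma$ by a free involution.
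\end{lemma}
\begin{proof}
By definition of the fibered product we have $D(X,A)_\Gamma=D(X_\Gamma,A_\Gamma)$, so the first two cases follow from Proposition~\ref{prop:CD}. If $X'=X/\iota$, then $X'_\Gamma$ is the quotient of $X_\Gamma$ by the free involution $(x,p)\mapsto(\iota(x),p)$.
\end{proof}

\subsection{Locally convex subspaces}
Here are the two results on cubulated groups that we quote. Both are independent of Agol's theorem and of Wise's hierarchy theorem.

\begin{theorem}[{\cite[Theorem 1.6]{HW12}; see also \cite{BHW11}}]\label{thm:arithmetic}
A uniform arithmetic lattice of simple type in $\mathrm{SO}_0(n,1)$ is virtually compact special.
\end{theorem}

\begin{theorem}[{\cite[Theorem H]{H08}, \cite{SW15}}]\label{thm:core}
Let $S$ be a compact connected non-positively curved cubical complex with hyperbolic fundamental group, and let $H\subseteq\pi_1(S)$ be a quasiconvex subgroup. Then there are a compact connected cubical complex $B$ and a local isometry $B\to S$ that maps $\pi_1(B)$ isomorphically onto $H$, up to conjugacy.
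\end{theorem}

\begin{lemma}\label{lem:convex}
Let $A\to Z$ be a local isometry between compact locally $\cat{-1}$ polyhedra. Then the following hold.
\begin{enumerate}
\item On each component of $A$, the induced map of fundamental groups is injective and has quasiconvex image.
\item If $Z$ has special type, then so does $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $A$ and $Z$ are connected. By \cite[Proposition II.4.14]{BH99} the map is $\pi_1$-injective and lifts to an isometric embedding of universal covers. So $\pi_1(A)$ acts cocompactly on a convex subset of $\widetilde Z$, which gives (1).

For (2), let $\pi_1(S)$ have finite index in $\pi_1(Z)$, with $S$ compact and special. The group $\pi_1(A)\cap\pi_1(S)$ has finite index in $\pi_1(A)$ and is quasiconvex in $\pi_1(S)$. The compact complex $B$ given for it by Theorem~\ref{thm:core} is special, because a composition of local isometries is a local isometry.
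\end{proof}

\begin{lemma}\label{lem:cube}
The hyperbolizing cube $\hq$ has special type.
\end{lemma}
\begin{proof}
The regluing map $\hq\to\hh^n/\Gamma$ is locally modeled on the inclusion of an intersection of half-spaces into $\hh^n$, so it is a local isometry. Apply Theorem~\ref{thm:arithmetic} and Lemma~\ref{lem:convex}.
\end{proof}

\section{Special cubulation of doubles}\label{sec:double}

The goal of this section is to show that doubling preserves special type. We replace the double with two copies of a special complex joined by cylinders, and in a finite cover we write down a local isometry to a Salvetti complex.

\subsection{Labelings and clean subcomplexes}
Let $\Lambda$ be a simplicial graph, and let $R$ be the Salvetti complex of the right-angled Artin group defined by $\Lambda$. If $S$ is a non-positively curved cubical complex, a local isometry $S\to R$ amounts to an orientation of the edges of $S$, together with a labeling of them by vertices of $\Lambda$, such that the following hold.
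\begin{itemize}
\item[(L1)] Opposite sides of a square have the same label and the same direction.
\item[(L2)] Each vertex has at most one incoming and at most one outgoing edge with a given label.
\item[(L3)] Two ends of edges at a vertex form a corner of a square if and only if their labels are adjacent in $\Lambda$.
\end{itemize}

\textit{Parallelism} is the equivalence relation on edges generated by being opposite sides of a square. A locally convex subcomplex $B\subseteq S$ is \textit{clean} if it contains every edge of $S$ that has an endpoint in $B$ and is parallel to an edge of $B$. Note that in any cover of $S$, the components of the preimage of a clean subcomplex are clean. An \textit{elevation} of a map $B\to S$ to a cover $\widehat S$ is a component of $B\times_S\widehat S$, with its map to $\widehat S$.

\begin{lemma}[{compare \cite[Corollary 4.8]{SH23}}]\label{lem:clean}
Let $\varphi_j:B_j\to S$ be finitely many local isometries of compact connected cubical complexes, with $S$ special. Then $S$ has a connected finite cover in which every elevation of every $\varphi_j$ is an embedding with clean image.
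\end{lemma}
\begin{proof}
It is enough to find, for each $j$, a connected finite cover $S_j$ to which $\varphi_j$ lifts as an embedding with clean image. Indeed, take a finite regular cover of $S$ that factors through all the $S_j$. In it some elevation of each $\varphi_j$ is an embedding with clean image, and the deck group permutes the elevations of $\varphi_j$ transitively.

So consider a single map $\varphi:B\to S$. Fix a local isometry $S\to R$, and pull back the labeling to $B$. For a label $s$, let $B(s)$ be the oriented graph formed by all the vertices of $B$ and the edges labeled $s$. By (L2) its components are oriented cycles and oriented paths, possibly of length zero. Let $\sigma_s$ be the permutation of the vertex set $B^{(0)}$ that moves each vertex one step forward in $B(s)$, and sends the last vertex of each path to the first.

We claim that if $t$ is adjacent to $s$ in $\Lambda$, then $\sigma_t$ is an automorphism of $B(s)$. Let $\tau$ be the partially defined injection of $B^{(0)}$ that follows outgoing $t$-edges. By (L3), an $s$-edge and a $t$-edge at a common vertex span a square. So by (L1), if $\tau$ is defined at one endpoint of an $s$-edge, then it is defined at the other, and the images are joined by an $s$-edge in the same direction. The same holds for $\tau^{-1}$. Hence every power of $\tau$ is defined on a union of components of $B(s)$, and maps each of them isomorphically onto a component. Now $\sigma_t(b)$ equals $\tau(b)$ when this is defined, and otherwise equals $\tau^{-m}(b)$ with $m\geq0$ as large as possible. So on each component of $B(s)$ the permutation $\sigma_t$ agrees with a single power of $\tau$, and the claim follows.

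Any automorphism of $B(s)$ commutes with $\sigma_s$. Therefore the permutations $\sigma_s$ define an action of $\pi_1(R)$ on $B^{(0)}$. The corresponding finite cover $R'\to R$ has vertex set $B^{(0)}$, and an $s$-edge from $b$ to $\sigma_s(b)$ for all $b$ and $s$. Call this edge \textit{old} if $b$ has an outgoing $s$-edge in $B$. Opposite sides of a square of $R'$ are the $s$-edges leaving $b$ and $\sigma_t(b)$, for some $b$ and some adjacent $s,t$. By the claim, an edge parallel to an old edge is old.

The map $B\to R$ lifts to a map $B\to R'$ that is the identity on vertices and identifies the edges of $B$ with the old edges. So $\varphi$ lifts to the finite cover $S'=S\times_RR'$ of $S$. The lift is a local isometry that is injective on vertices, hence an embedding, and we regard $B$ as a subcomplex of $S'$. Let $e$ be an edge of $S'$ that has an endpoint $b\in B$ and is parallel to an edge of $B$. Its image in $R'$ is old, so $B$ has an edge at $b$ with the same label and direction as $e$. By (L2) in $S'$, this edge is $e$. Thus $B$ is clean in the component of $S'$ that contains it.
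\end{proof}

\subsection{Doubling}

\begin{proposition}[{compare \cite[Theorem 1.3]{LI26}}]\label{prop:double}
Let $Z$ be a compact locally $\cat{-1}$ polyhedron of special type, and let $A\subseteq Z$ be a locally convex subpolyhedron. Then $D(Z,A)$ has special type.
\end{proposition}
\begin{proof}
We may assume that $Z$ is connected. The double of a finite cover of $Z$ along the preimage of $A$ is a finite cover of $D(Z,A)$. Since $Z$ is aspherical, we may therefore assume that there is a homotopy equivalence $Z\to S$, where $S$ is a compact special cubical complex.

By Lemma~\ref{lem:convex} and Theorem~\ref{thm:core}, the fundamental group of each component $A_j$ of $A$ is represented by a local isometry $\varphi_j:B_j\to S$, with $B_j$ compact. All these spaces are aspherical, so there are homotopy equivalences $A_j\to B_j$ such that $A_j\to B_j\to S$ is homotopic to $A_j\to Z\to S$. Now $D(Z,A)$ is homotopy equivalent to the double mapping cylinder of $Z\leftarrow A\to Z$, hence to the compact cubical complex
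\[
W=\Bigl(S\times\{0,1\}\ \sqcup\ \bigsqcup_jB_j\times[0,1]\Bigr)\Big/\bigl((b,\varepsilon)\sim(\varphi_j(b),\varepsilon)\text{ for }b\in B_j,\ \varepsilon=0,1\bigr).
\]
A finite cover of $S$ pulls back, under the projection $W\to S$, to a finite cover of $W$. This cover has the same form, with the $\varphi_j$ replaced by all their elevations. So by Lemma~\ref{lem:clean} we may assume that each $B_j$ is a clean subcomplex of $S$. We show that $W$ is then special.

The link of a vertex $(v,\varepsilon)$ in $W$ is obtained from the flag complex $\lk(v,S)$ by attaching a cone over the full subcomplex $\lk(v,B_j)$ for each $B_j$ containing $v$. This link is flag, so $W$ is non-positively curved.

Fix a labeling of $S$ by a graph $\Lambda$ satisfying (L1)--(L3). Define a graph $\Lambda'$ with one vertex $[e]$ for each parallelism class of edges of $S$, and one vertex $t_j$ for each $j$. Join $[e]$ to $[e']$ when the labels of $e$ and $e'$ are adjacent in $\Lambda$, and join $[e]$ to $t_j$ when $e$ is parallel to an edge of $B_j$. Give each \textit{horizontal} edge $e\times\{\varepsilon\}$ of $W$ the label $[e]$ and the orientation of $e$. Give each \textit{vertical} edge $\{b\}\times[0,1]\subseteq B_j\times[0,1]$ the label $t_j$, and orient it from $0$ to $1$.

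Condition (L1) holds by construction. Condition (L2) holds for horizontal edges because it holds in $S$, and for vertical edges because each $B_j$ is embedded. Condition (L3) holds for two horizontal edges because it holds in $S$. Two vertical edges never form a corner, and their labels are never adjacent. Finally, a vertical edge labeled $t_j$ forms a corner with an incident horizontal edge $e\times\{\varepsilon\}$ exactly when $e\subseteq B_j$. Since $B_j$ is clean, this happens exactly when $[e]$ is adjacent to $t_j$.
\end{proof}

All the statements used in the proof of Theorem~\ref{thm:main} have now been established.

\section{Arbitrary foldable complexes}\label{sec:general}

In this section we prove Theorem~\ref{thm:general}. A general $X$ does not come with a sequence of moves, so we cut it along one coordinate direction at a time, and use Wise's theorem in place of Proposition~\ref{prop:double}. We quote the theorem in the form given in \cite[\S1]{GM23}.

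\begin{theorem}[{\cite[Theorem 13.3]{W21}}]\label{thm:wise}
Let $G$ be a hyperbolic group that splits as a finite graph of groups. If the vertex and edge groups are quasiconvex in $G$ and virtually compact special, then $G$ is virtually compact special.
\end{theorem}

We first note that a local isometry $Y\to X$ of compact non-positively curved $n$-folded complexes that preserves the foldings induces a local isometry $Y_\Gamma\to X_\Gamma$. Indeed, working one component at a time, it lifts to the inclusion of a convex subcomplex $\widetilde Y\subseteq\widetilde X$. The inclusion $(\widetilde Y)_\Gamma\subseteq(\widetilde X)_\Gamma$ covers $Y_\Gamma\to X_\Gamma$, and is a local isometry by Proposition~\ref{prop:CD}.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Hyperbolicity follows from Proposition~\ref{prop:CD}. We prove the following statement by induction on $k=0,\dots,n$. The case $k=n$ is the theorem.
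\begin{itemize}
\item[$(*_k)$] If $Y$ is a compact non-positively curved $k$-folded cubical complex and $E$ is a face of $\square^{n-k}$ (possibly the whole cube), then $(Y\times E)_\Gamma$ has special type.
\end{itemize}
For $k=0$ the complex $Y$ is a finite set, so $(Y\times E)_\Gamma$ is a disjoint union of copies of a face of $\hq$. It has special type by Lemmas~\ref{lem:cube} and~\ref{lem:convex}.

Let $k\geq1$, and let $h:Y\to[0,1]$ be the last coordinate of the folding. Set $Y_0=h^{-1}(0)$, $Y_1=h^{-1}(1)$ and $H=h^{-1}(\frac12)$. These are cubical complexes, $(k-1)$-folded by the other coordinates. A cube of $Y$ either lies in $Y_0\cup Y_1$, or is the product of a cube of $H$ with $[0,1]$. So $Y$ is obtained from $Y_0\sqcup(H\times[0,1])\sqcup Y_1$ by attaching $H\times\{\varepsilon\}$ to $Y_\varepsilon$ for $\varepsilon=0,1$.

The link of a vertex in $Y_\varepsilon$ is the full subcomplex of its link in $Y$ spanned by the edges on which $h$ is constant. The map $H\times[0,1]\to Y$ identifies each vertex link with the closed star of a vertex in a link of $Y$, and closed stars in flag complexes are full. Hence $Y_0$, $Y_1$ and $H$ are non-positively curved, and the five complexes
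\[
P_\varepsilon=Y_\varepsilon\times(\{\varepsilon\}\times E),\qquad
N=H\times([0,1]\times E),\qquad
N_\varepsilon=H\times(\{\varepsilon\}\times E)
\]
map to $X=Y\times E$ by local isometries that preserve the foldings. Each of them is the product of a $(k-1)$-folded complex and a face of $\square^{n-k+1}$. So their hyperbolizations have special type by $(*_{k-1})$.

By definition of the fibered product, $X_\Gamma$ is obtained by attaching $N_\Gamma$ to $(P_0)_\Gamma\sqcup(P_1)_\Gamma$ along the disjoint subpolyhedra $(N_0)_\Gamma$ and $(N_1)_\Gamma$. So $X_\Gamma$ is homotopy equivalent to a finite graph of spaces. The vertex spaces are the components of $(P_0)_\Gamma$, $N_\Gamma$ and $(P_1)_\Gamma$, and the edge spaces are the components of $(N_0)_\Gamma$ and $(N_1)_\Gamma$. They all map to $X_\Gamma$ by local isometries, so by Lemma~\ref{lem:convex} their fundamental groups inject as quasiconvex subgroups. Theorem~\ref{thm:wise}, applied to each component of $X_\Gamma$, gives $(*_k)$.
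\end{proof}

\begin{remark}
Arithmeticity enters the proofs of Theorems~\ref{thm:main} and~\ref{thm:general} only through Lemma~\ref{lem:cube}. Both theorems therefore hold for any hyperbolizing cube whose fundamental group is virtually compact special.
\end{remark}

\end{document}
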